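\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.25in,top=1.35in,right=1.25in,bottom=1.35in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tan}{\operatorname{Tan}}

\begin{document}

\title[On the tangent degree and contact with tangent lines]{On the tangent degree of a projective variety and the order of contact with its tangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tangent degree $\tau(X)$ of a complex projective variety $X^n\subset\PP^N$ counts the tangent spaces of $X$ through a general point of its tangent variety. Hernandez Gomez and Russo proved that $\tau(X)\neq 1$ when $N=2n$, whatever the singularities of $X$. We deduce this theorem from Taylor's formula: if the tangent spaces fill $\PP^{2n}$, then every hypersurface meets a general tangent line with even multiplicity at the point of contact.

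The same computation bounds $\tau(X)$ from below by twice the degree of the map defined by the second fundamental form. We also give short proofs of their classifications of the surfaces in $\PP^4$ with $\tau=2$ and of the surfaces in $\PP^N$, $N\geq 5$, with $\tau\geq 2$.
\end{abstract}

\maketitle

\section*{Introduction}

An irreducible plane curve other than a line has at least two tangent lines through a general point of the plane. Hernandez Gomez and Russo extended this fact to every dimension in \cite[Theorem 10]{HGR}: an irreducible variety $X^n\subset\PP^{2n}$ with $\Tan(X)=\PP^{2n}$ has $\tau(X)\geq 2$. Our main purpose is to give a simpler proof of this theorem, in the same generality (see Theorem \ref{main}).

The difficulty lies in allowing arbitrary singularities. As observed in \cite{HGR}, when $X$ has at worst finitely many nodes, Severi's Double Point Formula shows that $\tau(X)$ is even, but already a cuspidal plane cubic has $\tau=3$. The general proof in \cite{HGR} goes through the theory of foci. If $\tau(X)=1$, then all foci are fundamental points by Zariski's Main Theorem. Fundamental points are shown to give asymptotic directions, so the second fundamental form has a fixed component. Then $X$ is a scroll, by a theorem of Griffiths and Harris for $n\geq 3$ and by a separate argument for $n=2$, and finally scrolls are excluded. The theorem has since been applied to Calabi--Yau threefolds by Kanazawa \cite{Kanazawa}, through \cite[Lemma 16]{HGR}. We know of no other proof.

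The argument below uses none of these steps and treats all $n\geq 1$ at once. A point moving with parameter $t$ on a tangent line leaves $X$ to second order in $t$, and when $\Tan(X)=\PP^{2n}$ it does so in a general normal direction. Hence every non-zero rational function on $\PP^{2n}$ has even order in $t$. If $\tau(X)=1$, the point of contact $x$ is a rational function of the moving point $z$, and a coordinate of $z-x$ is a rational function of order one. The same computation gives the finer bound $\tau(X)\geq 2\deg(\varphi_x)$, where $\varphi_x$ is the map defined by the second fundamental form (see Corollary \ref{bound} and Example \ref{quadratic}). This bound is a tangential analogue of the comparison between the secant degree and the degree of a tangential projection in \cite{CMR} and \cite[Theorem 2.7]{CR}.

We then turn to the two classification theorems for possibly singular surfaces in \cite{HGR}. By \cite[Theorem 19]{HGR}, a surface in $\PP^4$ with $\tau=2$ is a rational scroll. We replace the second order foci used there by one local intersection number, which shows that surfaces with $\tau=3$ are scrolls too (see Theorem \ref{P4}). By \cite[Theorem 43]{HGR}, a non-degenerate surface in $\PP^N$, $N\geq 5$, with $\tau\geq 2$ is the Veronese surface or lies on a developable scroll in planes. We obtain this by asking whether two tangent planes through a general point of $\Tan(X)$ meet in a point or in a line (see Theorem \ref{PN}). The lower bound for $\deg(\Tan(X))$ in \cite{HGR}, whose proof is already short, and the results there on $QEL$-manifolds and Roth varieties are not revisited.

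The first section fixes the notation and recalls one classical computation. The main theorem is proved at the beginning of the second section. No result of \cite{HGR} is used in our proofs.

\section{Preliminaries}

Throughout, $X^n\subset\PP^N$ is an irreducible complex projective variety of dimension $n\geq 1$, with smooth locus $X_{\reg}$. Its projective tangent space at $x\in X_{\reg}$ is $T_xX$.

\subsection{The family of tangent spaces and the tangent degree}\label{family}
The variety
$$T^\circ_X=\{(x,z)\in X_{\reg}\times\PP^N : z\in T_xX\}$$
is smooth and irreducible of dimension $2n$. Let $p(x,z)=x$ and $q(x,z)=z$, and let $\Tan(X)$ be the closure of the image of $q$. The \emph{tangent degree} $\tau(X)$ is the degree of $q:T_X^\circ\to\Tan(X)$ if $\dim(\Tan(X))=2n$, and zero otherwise. Thus $\tau(X)=1$ means that $q$ is birational onto $\Tan(X)$.

It is classical that the closure of a general fiber of the Gauss map $x\mapsto T_xX$ is a linear space (see \cite[Theorem 1.5.10]{Russo}). If $\dim(\Tan(X))=2n$, the Gauss map is generically finite, hence birational onto its image. So it makes no difference whether one counts points of contact, as we do, or tangent spaces, as in \cite{HGR}.

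\subsection{Local form of the family of tangent spaces}\label{local}
Take any affine chart $\CC^N$ containing a given smooth point of $X$. After reordering the coordinates, $X$ is near this point the graph of a holomorphic map $f:U\to\CC^{N-n}$, where $U\subset\CC^n$ is a ball. Then $(u,\lambda)\in U\times\CC^n$ are coordinates on an open subset of $T^\circ_X$, in which
$$p(u,\lambda)=(u,f(u)),\qquad q(u,\lambda)=(u+\lambda,\ f(u)+df_u(\lambda)).$$
The \emph{second fundamental form} is the quadratic term of the Taylor expansion of $f$:
$$Q(u,\lambda)=\frac12\sum_{i,j=1}^n\lambda_i\lambda_j\frac{\partial^2f}{\partial u_i\partial u_j}(u)\in\CC^{N-n}.$$
If $e_1,\ldots,e_n$ is the standard basis of $\CC^n$, then
$$\frac{\partial q}{\partial\lambda_j}=\Big(e_j,\frac{\partial f}{\partial u_j}\Big),\qquad
\frac{\partial q}{\partial u_j}-\frac{\partial q}{\partial\lambda_j}=\Big(0,\frac{\partial Q}{\partial\lambda_j}\Big),$$
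and therefore
\begin{equation}\label{rank}
\rk(dq)=n+\rk\Big(\frac{\partial Q}{\partial\lambda}\Big).
\end{equation}
This computation goes back at least to Terracini \cite{Terracini} (see also \cite[\S 5]{GH} and \cite[\S 1.3]{HGR}).

\section{The tangent degree of a variety $X^n\subset\PP^{2n}$}

\subsection{Lower bounds for $\tau(X)$}

\begin{thm}[{\cite[Theorem 10]{HGR}}]\label{main}
If $X^n\subset\PP^{2n}$ and $\Tan(X)=\PP^{2n}$, then $\tau(X)\geq 2$. Equivalently, no variety $X^n\subset\PP^{2n}$ has $\tau(X)=1$.
\end{thm}

\begin{proof}
Since $q$ is dominant, $dq$ has rank $2n$ at some point of $U\times\CC^n$. By \eqref{rank}, so does the differential of the map $(u,\lambda)\mapsto(u,Q(u,\lambda))$. Hence the image of this map contains a non-empty open subset of $U\times\CC^n$.

Let $P$ be a non-zero polynomial on $\CC^{2n}$. For $(v,w)\in U\times\CC^n$ write
$$P(v,f(v)-w)=P_m(v,w)+P_{m+1}(v,w)+\cdots,\qquad P_m\not\equiv 0,$$
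where $m\geq 0$ and $P_k$ is holomorphic in $v$ and a homogeneous polynomial of degree $k$ in $w$. By Taylor's formula, for small $t$ we have $q(u,t\lambda)=(v,f(v)-w)$ with
$$v=u+t\lambda,\qquad w=f(u+t\lambda)-f(u)-t\,df_u(\lambda)=t^2Q(u,\lambda)+O(t^3).$$
Therefore
\begin{equation}\label{even}
P(q(u,t\lambda))=t^{2m}P_m(u,Q(u,\lambda))+O(t^{2m+1}).
\end{equation}
By the first paragraph, $P_m(u,Q(u,\lambda))$ is not identically zero. So for general $(u,\lambda)$ the function $t\mapsto P(q(u,t\lambda))$ has even order at $t=0$.

Suppose that $\tau(X)=1$, so that $q$ is birational. The function $\lambda_1$ is rational on $T_X^\circ$, being the difference between the first affine coordinates of $z$ and of $x$. Hence $\lambda_1=(P/R)\circ q$ for some non-zero polynomials $P$ and $R$, and
$$P(q(u,t\lambda))=t\lambda_1\cdot R(q(u,t\lambda)).$$
For general $(u,\lambda)$ the left side has even order at $t=0$ and the right side has odd order, a contradiction.
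\end{proof}

\begin{rem}
The integer $m$ is the multiplicity of the hypersurface $P=0$ along $X$. So \eqref{even} says that this hypersurface meets a general tangent line with multiplicity exactly $2m$ at the point of contact. The hypothesis $N=2n$ enters only in the first paragraph of the proof. For $N>2n$ the leading coefficient in \eqref{even} can vanish identically, and indeed a twisted cubic has $\tau=1$.
\end{rem}

Formula \eqref{even} contains more information. Under the hypothesis of Theorem \ref{main}, for general $x=(u,f(u))$ the components $Q_1,\ldots,Q_n$ of $Q(u,\cdot)$ define a rational map $\varphi_x:\PP^{n-1}\dashrightarrow\PP^{n-1}$, which is dominant by \eqref{rank}.

\begin{cor}\label{bound}
If $X^n\subset\PP^{2n}$ and $\Tan(X)=\PP^{2n}$, then $\tau(X)\geq 2\deg(\varphi_x)$ for general $x\in X$.
\end{cor}

\begin{proof}
We have $\tau(X)=[L:K]$, where $L=\CC(T_X^\circ)=\CC(X)(\lambda_1,\ldots,\lambda_n)$ and $K=q^*\CC(\PP^{2n})$. The order of vanishing at $\lambda=0$ is a valuation of $L$, with value group $\mathbb Z$ and residue field $\CC(X)(\lambda_2/\lambda_1,\ldots,\lambda_n/\lambda_1)$. The coefficients of $Q$ and of the $P_k$ are rational functions on $X$. So \eqref{even} shows that the restriction of this valuation to $K$ takes values in $2\mathbb Z$ and has residue field contained in $\CC(X)(Q_2/Q_1,\ldots,Q_n/Q_1)$. The residue field of $L$ has degree $\deg(\varphi_x)$ over this last field. We conclude because the degree of a finite extension of valued fields is at least the ramification index times the residue degree (see \cite[Chapter VI, \S 11]{ZS}).
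\end{proof}

\begin{exam}\label{quadratic}
Let $f:\CC^n\to\CC^n$ be any dominant map given by quadratic forms and let $X\subset\PP^{2n}$ be the closure of its graph. Then $Q(u,\lambda)=f(\lambda)$ and $q(u,\lambda)=(v,f(v)-f(\lambda))$ with $v=u+\lambda$. Hence $\tau(X)=\deg(f)=2\deg(\varphi_x)$, so the bound is attained for every possible $\varphi_x$. The choice $f(u)=(u_1^2,u_1u_2,\ldots,u_1u_n)$ gives $\tau(X)=2$ in every dimension.
\end{exam}

\subsection{Surfaces in $\PP^4$ with $\tau\leq 3$}

A \emph{scroll} is a variety swept out by a one-dimensional family of linear spaces, exactly one of which passes through a general point. Both results on surfaces use the following form of a well-known fact (compare \cite{CMR}).

\begin{lem}\label{lines}
Let $X\subset\PP^N$ be a surface with $\dim(\Tan(X))=4$. Let $D\subseteq q^{-1}(X)$ be an irreducible closed subset of dimension three which dominates $X$ via $p$. Then for general $x\in X$ the fiber $D_x\subseteq T_xX\cap X$ is a union of lines through $x$.
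\end{lem}

\begin{proof}
Let $F_x\subseteq T_xX$ be the closed set of points $z$ such that $dq$ is not injective at $(x,z)$. The matrix $\partial Q/\partial\lambda$ is linear in $\lambda$, so \eqref{rank} shows that $F_x$ is a cone with vertex $x$. For general $x$ it is not the whole plane $T_xX$, so the only irreducible curves in $F_x$ are lines through $x$. Since $\dim(q(D))<\dim(D)$, every point of $D$ lies on a curve contracted by $q$. Hence the curve $D_x$ is contained in $F_x$.
\end{proof}

The case $\tau(X)=2$ of the next statement is \cite[Theorem 19]{HGR}.

\begin{thm}\label{P4}
Let $X\subset\PP^4$ be a surface with $\tau(X)\in\{2,3\}$. Then $X$ is a scroll in lines over a curve. If $\tau(X)=2$, this curve is rational, and if moreover $X$ is smooth, then $X$ is the cubic rational normal scroll $S(1,2)$.
\end{thm}

\begin{proof}
Let $x=(v,f(v))$ be a smooth point. Near $(x,x)$ the fiber $q^{-1}(x)$ is defined by $\lambda=v-u$ and by the two equations
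$$f(v)-f(u)-df_u(v-u)=0,$$
both of which vanish to order at least two at $u=v$. If $(x,x)$ were isolated in this fiber, the local degree of $q$ at $(x,x)$ would be the intersection number of these equations. That number is at least $4$, whereas $\tau(X)\leq 3$.

So the diagonal is not an irreducible component of $q^{-1}(X)$, and it lies in a component $D$ of dimension three. By Lemma \ref{lines}, a general point of $X$ lies on a line contained in $X$. The direction of such a line is a common zero of the two components of $Q$, which are linearly independent binary quadratic forms by \eqref{rank}. Hence the line is unique, and $X$ is a scroll over a smooth projective curve $B$.

Parametrize $X$ locally by $[a(t)+sb(t)]$, where $t$ is a local coordinate on $B$ and $a(t),b(t)\in\CC^5$. The tangent planes along the ruling $t$ are spanned by $a$, $b$ and $a'+sb'$. Since $\Tan(X)=\PP^4$, for general $t$ the vectors $a,b,a',b'$ span a hyperplane $\Pi_t\subset\PP^4$, and a general point of $\Pi_t$ lies on exactly one of these planes. Therefore
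$$\tau(X)=\deg(\gamma)\cdot\deg(\gamma(B)),\qquad\text{where }\gamma:B\to(\PP^4)^*,\quad \gamma(t)=\Pi_t.$$
If $h(t)$ is an equation of $\Pi_t$, differentiating $h(a)=h(b)=0$ gives $h'(a)=h'(b)=0$. So $\gamma(B)$ is not a line, since otherwise $X$ would lie in the base plane of this pencil of hyperplanes. If $\tau(X)=2$, then $\gamma$ is birational onto a conic and $B$ is rational.

Suppose in addition that $X$ is smooth, of degree $d$. The pencil of rulings has no base point because $X$ is not a cone, so $X$ is a $\PP^1$-bundle over $\PP^1$. Then $K_X^2=8$, $\chi(\mathcal O_X)=1$ and $H\cdot K_X=-d-2$ for a hyperplane section $H$. Every smooth surface in $\PP^4$ satisfies
$$d^2-10d-5H\cdot K_X-2K_X^2+12\chi(\mathcal O_X)=0$$
(see \cite[Appendix A, 4.1.3]{Hartshorne}), which here reads $(d-2)(d-3)=0$. Since $X$ is non-degenerate, $d=3$ and $X=S(1,2)$.
\end{proof}

\section{Surfaces $X^2\subset\PP^N$ with $N\geq 5$ and $\tau(X)\geq 2$}

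Like the proof in \cite{HGR}, ours needs a classical characterization of the Veronese surface. We use Severi's: \emph{if two general tangent planes of a non-degenerate surface in $\PP^N$, $N\geq 5$, meet, then the surface is a cone or the Veronese surface in $\PP^5$} (see \cite{Severi} or \cite[Theorem 3.4.1]{Russo}). By Terracini's Lemma, the hypothesis says that the secant variety has dimension at most four.

A scroll is \emph{developable} if its tangent space is constant along the smooth points of a general ruling. We write $\varrho$ for the dimension of a general fiber of the Gauss map of $\Tan(X)$, and $\widehat\Lambda\subseteq\CC^{N+1}$ for the vector space underlying a linear space $\Lambda\subseteq\PP^N$.

\begin{thm}[{\cite[Theorem 43]{HGR}}]\label{PN}
Let $X\subset\PP^N$, $N\geq 5$, be a non-degenerate surface with $\tau(X)\geq 2$. There are two possibilities:
\begin{enumerate}
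\item $X$ is the Veronese surface in $\PP^5$ and $\varrho=2$;
\item $X$ lies on a three-dimensional developable scroll in planes $Y$, whose general plane cuts $X$ in a curve of degree at least two, and $\varrho=3$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\tau(X)\geq 2$, some irreducible component $Z$ of
$$\{(x,y,z)\in X_{\reg}\times X_{\reg}\times\PP^N : T_xX\neq T_yX,\ z\in T_xX\cap T_yX\}$$
dominates $\Tan(X)$. It is generically finite over $\Tan(X)$, so it has dimension four and dominates $T_X^\circ$ via both $(x,z)$ and $(y,z)$. Let $\Gamma$ be the closure of its image in $X\times X$. Then $\Gamma$ dominates both factors, and $\dim(\Gamma)\geq 3$ because two distinct planes meet at most in a line.

If $\dim(\Gamma)=4$, two general tangent planes meet. A cone has $\dim(\Tan(X))\leq 3$, so $X$ is the Veronese surface. Its tangent variety is the cubic of singular conics, whose Gauss image is the dual Veronese surface, and thus $\varrho=2$.

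Suppose from now on that $\dim(\Gamma)=3$, and let $(x,y)\in\Gamma$ be general. Then $T_xX\cap T_yX$ is a line, and the span $\Pi(x,y)=\langle T_xX,T_yX\rangle$ is a $\PP^3$. The lines $T_xX\cap T_yX$ sweep out $\Tan(X)$, so the general one is not contained in $X$. A line of $X$ through $x$ and $y$ would lie in both tangent planes. Hence
\begin{equation}\label{noline}
\langle x,y\rangle\not\subset X.
\end{equation}
It follows that $y\notin T_xX$, since otherwise Lemma \ref{lines} applied to $D=\Gamma\cap(X_{\reg}\times X)$ would contradict \eqref{noline}. In the same way $x\notin T_yX$.

Keep $x$ fixed and let $y=[\widehat y(s)]$ move so that $(x,y)$ stays in $\Gamma$. Then
$$\widehat y\,'(s)\in\widehat{T_yX}\subset\widehat{\Pi}(x,y)=\widehat{T_xX}\oplus\CC\,\widehat y(s).$$
So the class of $\widehat y(s)$ modulo $\widehat{T_xX}$ changes only by a scalar, and $\Pi(x,y)$ is constant. The same holds when $y$ is fixed and $x$ moves. These two directions in $\Gamma$ are independent, so the differential of $\Pi:\Gamma\dashrightarrow\GG(3,N)$ has rank at most one. As $X$ is non-degenerate, $\Pi$ is not constant, and the closure of its image is a curve $B$.

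Write $\Pi_t$ for the $\PP^3$ corresponding to a general $t\in B$. Differentiation of local sections of the family $\widehat\Pi_t$ with respect to a local coordinate on $B$ defines a non-zero linear map
$$\delta_t:\widehat\Pi_t\to\CC^{N+1}/\widehat\Pi_t.$$
Let $\Lambda_t=\PP(\ker(\delta_t))\subsetneq\Pi_t$, the focal space in the sense of C.~Segre \cite{Segre}. Choose a local section $t\mapsto(x(t),y(t))$ of $\Pi$ through the general point $(x,y)$. Both $\widehat x(t)$ and $\widehat x\,'(t)$ lie in $\widehat{T_{x(t)}X}\subset\widehat\Pi_t$. Hence $x\in\Lambda_t$ for $t=\Pi(x,y)$, and likewise $y\in\Lambda_t$. We have seen that either of $x$ and $y$ can be moved without changing $t$. So $\Lambda_t\cap X$ contains a curve through $x$ and a curve through $y$. By \eqref{noline} their union is not a line. Therefore $\Lambda_t$ is a plane, and it cuts $X$ in a curve of degree at least two.

The irreducible variety $Y=\overline{\bigcup_t\Lambda_t}$ contains $X$, so it is not linear and has dimension three. By the definition of $\delta_t$, the derivative of a local section of $\widehat\Lambda_t$ lies in $\widehat\Pi_t$. So the tangent space of $Y$ at a general point of $\Lambda_t$ is $\Pi_t$. Since general Gauss fibers are linear (see \S\ref{family}), the planes $\Lambda_t$ are the Gauss fibers of $Y$, and $Y$ is a developable scroll.

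Finally, $\overline{\bigcup_t\Pi_t}$ is irreducible of dimension at most four and contains $\Tan(X)$, so it equals $\Tan(X)$. Since $\delta_t$ has rank one, the tangent space of $\Tan(X)$ at a general point of $\Pi_t$ is spanned by $\Pi_t$ and the image of $\delta_t$. It thus depends only on $t$. As $\Tan(X)$ is not linear, $\varrho=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CMR}
C.~Ciliberto, M.~Mella, F.~Russo,
{\it Varieties with one apparent double point},
J. Algebraic Geom. {\bf 13} (2004), 475--512.

\bibitem{CR}
C.~Ciliberto, F.~Russo,
{\it Varieties with minimal secant degree and linear systems of maximal dimension on surfaces},
Adv. Math. {\bf 200} (2006), 1--50.

\bibitem{GH}
P.~Griffiths, J.~Harris,
{\it Algebraic geometry and local differential geometry},
Ann. Sci. \'Ecole Norm. Sup. {\bf 12} (1979), 355--452.

\bibitem{Hartshorne}
R.~Hartshorne,
{\it Algebraic geometry},
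Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem{HGR}
J.~Hernandez Gomez, F.~Russo,
{\it On the tangent degree and the degree of the tangent variety of a projective variety},
arXiv:2605.09437 (2026).

\bibitem{Kanazawa}
A.~Kanazawa,
{\it Chern bounds and tangent geometry of polarized Calabi--Yau threefolds},
arXiv:2609.17513 (2026).

\bibitem{Russo}
F.~Russo,
{\it On the geometry of some special projective varieties},
Lecture Notes of the Unione Matematica Italiana, vol.~18, Springer, 2016.

\bibitem{Segre}
C.~Segre,
{\it Preliminari di una teoria delle variet\`a luoghi di spazi},
Rend. Circ. Mat. Palermo {\bf 30} (1910), 87--121.

\bibitem{Severi}
F.~Severi,
{\it Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti},
Rend. Circ. Mat. Palermo {\bf 15} (1901), 33--51.

\bibitem{Terracini}
A.~Terracini,
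{\it Alcune questioni sugli spazi tangenti e osculatori ad una variet\`a}, I, II, III,
in Selecta, Edizioni Cremonese, Roma, 1968, 24--90.

\bibitem{ZS}
O.~Zariski, P.~Samuel,
{\it Commutative algebra}, vol.~II,
Van Nostrand, 1960.

\end{thebibliography}
\end{document}
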